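\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}

\newcommand{\al}{\alpha}
\newcommand{\N}{\mathbb{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\B}{U^{\ge 0}}
\newcommand{\rcs}{\mathfrak{K}}
\newcommand{\ot}{\otimes}
\newcommand{\vep}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\hght}{ht}

\begin{document}

\title[Right coideal subalgebras of $\B$: a short proof]
{A short proof of the classification of right coideal subalgebras of a
quantum Borel algebra}
\author{Claude}
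\date{Autonomous unpublished manuscript}

\begin{abstract}
Heckenberger and Kolb classified the right coideal subalgebras of a quantum
Borel algebra which meet the coradical in a Hopf algebra. Their parameters
include a character of a quantum Schubert cell algebra $U^+[w]$, and they
also found all these characters. We derive both theorems, in their original
generality, from textbook facts about PBW bases and skew derivations. The
underlying theorem of Heckenberger and Schneider is proved along the way. The
argument needs no reflections of Nichols algebras, no prime spectra, and no
case analysis of root systems.
\end{abstract}

\maketitle

\section{Introduction}

Let $U=U_q(\g)$ be the quantized enveloping algebra of a finite-dimensional
complex semisimple Lie algebra $\g$. The base field $k$ is arbitrary, and
$q\in k^\times$ is not a root of unity. Write $\B=U^+U^0$ for the positive
Borel part and $\Delta$ for the coproduct. A right coideal subalgebra of $\B$
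is a unital subalgebra $C$ with $\Delta(C)\subseteq C\ot\B$. The basic examples
come from the algebras $U^+[w]$ which De Concini, Kac, and Procesi \cite{DKP}
attached to the elements $w$ of the Weyl group $W$. The purpose of this paper
is to give a short proof of the two main theorems of Heckenberger and Kolb
\cite{HK}. The first, stated in full as Theorem \ref{thm:coid}, reads as
follows.

\smallskip
\noindent\textit{The right coideal subalgebras $C\subseteq\B$ such that
$C\cap U^0$ is a Hopf algebra are parametrized by the triples $(w,\phi,L)$
consisting of an element $w\in W$, a character $\phi$ of $U^+[w]$, and a
subgroup $L$ of the root lattice orthogonal to the support of $\phi$.}
\smallskip

The case $U^0\subseteq C$ was understood first. After work in types $A$, $B$,
and $G_2$ \cite{KS}, \cite{Kh}, \cite{Pog}, Heckenberger and Schneider
\cite[Theorem 7.3]{HS} showed that these $C$ are exactly the algebras
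$U^+[w]U^0$. They obtained this from a much more general theory of Nichols
algebras, their reflections, and Weyl groupoids, see also \cite{HSbook}. A
recent Kac--Moody version \cite[Proposition 6.3]{FL} again uses reflections of
Nichols algebras. In \cite{HK} the theorem of Heckenberger and Schneider is
taken as an input.

The second theorem, Theorem \ref{thm:char} below, makes the parameter $\phi$
explicit. Recall that $U^+[w]$ is generated by root vectors $E_\beta$, one for
each letter of a reduced expression of $w$.

\smallskip
\noindent\textit{An assignment $E_\beta\mapsto c_\beta\in k$ extends to a
character of $U^+[w]$ if and only if the roots $\beta$ with $c_\beta\ne0$ are
pairwise orthogonal and the deletion of the corresponding letters leaves a
reduced expression.}
\smallskip

The proof in \cite{HK}, which is the only one we know of, passes through
torus invariant prime ideals. It uses Yakimov's classification of these ideals
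\cite{Yak}, Gorelik's results on quantum Bruhat cell translates \cite{Gor}, and
case distinctions involving root lengths and chains in the Bruhat order. The
Poisson analog of the problem is treated in \cite{CMY}.

We prove both the theorem of Heckenberger and Schneider and the theorem on
characters by removing the first letter $s_\al$ of a reduced expression. The
two inductions rest on one identity, Lemma \ref{lem:ore}, by which Lusztig's
automorphism $T_\al$ turns the skew derivation $r_\al$ into a $q$-commutator
with $E_\al$. For a character $\phi$ this leaves only the question whether
$\phi\circ r_\al$ vanishes. It is answered by Lemmas \ref{lem:nonzero} and
\ref{lem:zero}, which are the main new step. The first needs the Leibniz rule,
and the second needs the representation theory of $U_q(\mathfrak{sl}_2)$.
Together they replace all the prime ideal theory and all the case distinctions.

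Several ingredients are borrowed. The plan of Proposition \ref{prop:HS}, to
split off $E_\al$ and then reflect, is that of \cite{HS}; we carry it out with
the Drinfeld pairing. Lemmas \ref{lem:diff}--\ref{lem:ann} are well known, and
a derivation of the coideal property of $U^+[w]$ from the pairing is also given
in \cite[Section 8]{CHP}. Sections \ref{sec:lead} and \ref{sec:coid} condense
the leading term argument of \cite[Section 2]{HK}, which in turn builds on
\cite{Let}. M\'eriaux and Cauchon \cite{MC} related the Ore extension structure
of $U^+[w]$ to subwords of a reduced expression. The use of extremal weight
spaces in Lemma \ref{lem:zero} is suggested by their role in \cite{Gor},
\cite{Yak}, and \cite{HK}. No result of the papers named in this paragraph is
assumed.

Section \ref{sec:rcs} deals with right coideal subalgebras and Section
\ref{sec:char} with characters. Everything we quote about $U$ is listed in
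Section \ref{sec:facts}. References to \cite{HK} follow the numbering of the
arXiv version.

\section{Right coideal subalgebras}\label{sec:rcs}

\subsection{Conventions and standard facts}\label{sec:facts}

Our conventions are those of \cite{Jan}. Let $\Phi^+$ and $\Pi$ be the sets of
positive and simple roots, $Q$ the root lattice, $Q_+=\N_0\Pi$, and
$\hght:Q\to\mathbb{Z}$ the height. Let $\ell$ be the length function of $W$ and
$w_0$ the longest element. The invariant scalar product $(\cdot,\cdot)$ gives
short roots square length $2$, and $q_\al=q^{(\al,\al)/2}$. For $X\subseteq Q$
let $X^\perp$ be the group of all elements of $Q$ orthogonal to $X$.

The subalgebras $U^+$ and $U^-$ of $U$ are generated by the $E_\al$ and the
$F_\al$, $\al\in\Pi$, respectively, and $U^0$ has the basis of group-like
elements $K_\mu$, $\mu\in Q$. One has
$\Delta(E_\al)=E_\al\ot1+K_\al\ot E_\al$, and the counit is denoted by $\vep$.
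A subspace $A\subseteq U^+$ is \emph{graded} if it is the sum of its weight
spaces $A_\mu=A\cap U^+_\mu$. We use the following five groups of facts.

\smallskip
\noindent\textbf{(a) Skew derivations} \cite[4.13, 6.14, 6.17]{Jan}.
For $x\in U^+_\mu$ one has
\begin{equation}\label{eq:cop}
 \Delta(x)\in\bigoplus_{\nu\in Q_+}U^+_{\mu-\nu}K_\nu\ot U^+_\nu .
\end{equation}
The components for $\nu=0$ and $\nu=\mu$ are $x\ot1$ and $K_\mu\ot x$. For
$\al\in\Pi$ the components for $\nu=\al$ and $\nu=\mu-\al$ are
$r_\al(x)K_\al\ot E_\al$ and $E_\al K_{\mu-\al}\ot r'_\al(x)$. The linear maps
$r_\al,r'_\al:U^+\to U^+$ so defined satisfy
\begin{align}
 r_\al(xx')&=x\,r_\al(x')+q^{(\al,\mu')}r_\al(x)\,x'
   \qquad\text{for } x'\in U^+_{\mu'},\label{eq:leibniz}\\
 xF_\al-F_\al x&=(q_\al-q_\al^{-1})^{-1}
   \big(r_\al(x)K_\al-K_\al^{-1}r'_\al(x)\big).\label{eq:comm}
\end{align}

\smallskip
\noindent\textbf{(b) PBW bases} \cite[8.14, 8.21, 8.24]{Jan}, \cite{DKP}.
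Lusztig's automorphism $T_\al$ of $U$ acts on weights by $s_\al$, and
$T_\al(K_\mu)=K_{s_\al\mu}$, $T_\al(F_\al)=-K_\al^{-1}E_\al$. For a reduced
expression $w=s_{\al_1}\cdots s_{\al_t}$ put
\begin{gather*}
 \beta_j=s_{\al_1}\cdots s_{\al_{j-1}}\al_j,\\
 E_{\beta_j}=T_{\al_1}\cdots T_{\al_{j-1}}(E_{\al_j}),\qquad
 F_{\beta_j}=T_{\al_1}\cdots T_{\al_{j-1}}(F_{\al_j}).
\end{gather*}
The $\beta_j$ are the distinct elements of
$\Phi^+_w=\{\beta\in\Phi^+\mid w^{-1}\beta<0\}$. The monomials
\[
 E^\ba=E_{\beta_t}^{a_t}\cdots E_{\beta_1}^{a_1},\qquad
 F^\ba=F_{\beta_t}^{a_t}\cdots F_{\beta_1}^{a_1},\qquad \ba\in\N_0^t,
\]
form bases of subalgebras $U^+[w]\subseteq U^+$ and $U^-[w]\subseteq U^-$ which
depend only on $w$, and $U^\pm[w_0]=U^\pm$. In particular, for $\al\in\Pi$,
\begin{equation}\label{eq:descent}
 E_\al\in U^+[w]\iff F_\al\in U^-[w]\iff\al\in\Phi^+_w
 \iff\ell(s_\al w)<\ell(w).
\end{equation}
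If $\ell(s_\al w)>\ell(w)$, then
\begin{equation}\label{eq:split}
 U^+[w]\subseteq U^+[s_\al w_0],\qquad
 U^+[s_\al w]=\bigoplus_{n\ge0}T_\al(U^+[w])E_\al^n .
\end{equation}

\smallskip
\noindent\textbf{(c) The Drinfeld pairing} \cite[6.12--6.14, 8.29, 8.30]{Jan}.
There is a bilinear map $\pair{\cdot}{\cdot}:U^-\times\B\to k$ such that, for
$y,y'\in U^-$ and $x\in U^+$,
\begin{gather}
 \pair{y}{xK_\nu}=\pair{y}{x},\qquad
 \pair{yy'}{x}=\pair{y\ot y'}{\Delta(x)},\label{eq:pair}\\
 \pair{yF_\al}{x}=\pair{F_\al}{E_\al}\pair{y}{r_\al(x)}.\label{eq:adj}
\end{gather}
For every reduced expression,
\begin{equation}\label{eq:orth}
 \pair{F^\ba}{E^\bb}\ne0\iff\ba=\bb .
\end{equation}
Thus $U^-[w]$ is the graded dual of $U^+[w]$ for all $w\in W$.

\smallskip
\noindent\textbf{(d) Invariance} \cite[8.26--8.28]{Jan}, see also
\cite[Chapter 38]{Lus}.
For $\al\in\Pi$, $x\in U^+[s_\al w_0]$, and $y\in U^-[s_\al w_0]$ one has
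\begin{equation}\label{eq:inv}
 r'_\al(x)=0,\qquad r_\al(T_\al(x))=0,\qquad
 \pair{T_\al(y)}{T_\al(x)E_\al^n}=\delta_{n,0}\pair{y}{x}.
\end{equation}

\smallskip
\noindent\textbf{(e) Modules} \cite[Chapters 2 and 5]{Jan}.
For each dominant weight $\lambda$ there is a finite-dimensional module
$V=\bigoplus_\nu V_\nu$ of highest weight $\lambda$. Its set of weights is
$W$-stable and lies in $\lambda-Q_+$. For any root vectors as in (b), the
elements $E_\beta,F_\beta,K_\beta^{\pm1}$ satisfy the relations of
$U_{q_\beta}(\mathfrak{sl}_2)$. Therefore
\begin{equation}\label{eq:sl2}
 F_\beta^n:V_\nu\to V_{\nu-n\beta}\ \text{ is bijective if }\
 n=2(\nu,\beta)/(\beta,\beta)\ge0 .
\end{equation}

\subsection{Differential subalgebras}\label{sec:diff}

Let $R=\bigoplus_\mu U^+_\mu K_{-\mu}$. By \eqref{eq:cop} this is a right
coideal subalgebra of $\B$. The linear map
\[
 \psi:U^+\to R,\qquad
 \psi(x)=q^{-(\mu,\mu)/2}xK_{-\mu}\quad\text{for }x\in U^+_\mu,
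\]
is an algebra isomorphism, because $K_{-\mu}x'=q^{-(\mu,\mu')}x'K_{-\mu}$ for
$x'\in U^+_{\mu'}$. A graded subspace $A\subseteq U^+$ is called
\emph{differential} if $r_\al(A)\subseteq A$ for all $\al\in\Pi$. We write
$A^\circ=\{y\in U^-\mid\pair{y}{A}=0\}$.

\begin{lem}\label{lem:diff}
For a graded subspace $A\subseteq U^+$ the following are equivalent.
\begin{enumerate}
\item $A$ is differential.
\item $A^\circ$ is a right ideal of $U^-$.
\item $\psi(A)$ is a right coideal of $\B$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:adj}, (1) implies (2). Choose a basis of $U^+$ consisting of
elements $z_i\in U^+_{\nu_i}$, and let $(y_i)$ be the dual basis of $U^-$. For
$x\in A_\mu$ write $\Delta(x)=\sum_i x_iK_{\nu_i}\ot z_i$ with
$x_i\in U^+_{\mu-\nu_i}$. Condition (3) says that the $x_i$ always lie in $A$,
so it implies (1). If (2) holds, then $\pair{y}{x_i}=\pair{yy_i}{x}=0$ for all
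$y\in A^\circ$ by \eqref{eq:pair}. Hence $x_i\in A$, and (3) holds.
\end{proof}

The next identity drives both of our inductions.

\begin{lem}\label{lem:ore}
Let $\al\in\Pi$ and $x\in U^+[s_\al w_0]_\mu$. Then
\begin{equation}\label{eq:ore}
 E_\al T_\al(x)-q^{-(\al,\mu)}T_\al(x)E_\al=\kappa_\mu\,T_\al(r_\al(x)),
 \qquad \kappa_\mu=\frac{q^{(\al,\al-\mu)}}{q_\al-q_\al^{-1}} .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:inv} the last term of \eqref{eq:comm} vanishes. Applying $T_\al$
gives
\[
 K_\al^{-1}E_\al T_\al(x)-T_\al(x)K_\al^{-1}E_\al
 =(q_\al-q_\al^{-1})^{-1}T_\al(r_\al(x))K_\al^{-1}.
\]
Now multiply by $K_\al$ from the left.
\end{proof}

\begin{lem}\label{lem:ann}
Let $w_0=s_{\al_1}\cdots s_{\al_m}$ be a reduced expression and
$w=s_{\al_1}\cdots s_{\al_t}$. Then
\begin{equation}\label{eq:ann}
 U^+[w]^\circ=\sum_{j>t}F_{\beta_j}U^- .
\end{equation}
In particular, $U^+[w]$ is differential for every $w\in W$.
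\end{lem}

\begin{proof}
The ordered monomials in the $F_{\beta_j}$ with $j>t$ span the subalgebra
$N=T_{\al_1}\cdots T_{\al_t}(U^-[w^{-1}w_0])$, so the nonconstant ones span
$\sum_{j>t}F_{\beta_j}N$. By \eqref{eq:orth} we get
$U^+[w]^\circ=\sum_{j>t}F_{\beta_j}N\,U^-[w]$, and $N\,U^-[w]=U^-$. The last
claim follows from Lemma \ref{lem:diff}, as every reduced expression extends to
one of $w_0$.
\end{proof}

The converse is the theorem of Heckenberger and Schneider.

\begin{prop}\label{prop:HS}
Every differential subalgebra $A$ of $U^+$ equals $U^+[w]$ for a unique
$w\in W$.
\end{prop}

\begin{proof}
The claim is clear for $A=k$, so let $A\ne k$. Take a nonzero weight vector of
$A$ of minimal positive height. By \eqref{eq:adj} and nondegeneracy, some
$r_\al$ does not annihilate it. By minimality its weight is $\al$, and so
$E_\al\in A$. Consider the graded subalgebra
\[
 A'=\{x\in U^+[s_\al w_0]\mid T_\al(x)\in A\}.
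\]

\emph{Step 1: $A=\bigoplus_nT_\al(A')E_\al^n$.}
By \eqref{eq:split} any $a\in A$ has the form
$a=\sum_{n=0}^pT_\al(x_n)E_\al^n$ with $x_n\in U^+[s_\al w_0]$. Equations
\eqref{eq:leibniz} and \eqref{eq:inv} give $r_\al(T_\al(x_0))=0$ and
\[
 r_\al\big(T_\al(x_n)E_\al^n\big)
 =(1+q_\al^2+\dots+q_\al^{2n-2})\,T_\al(x_n)E_\al^{n-1}
 \qquad\text{for } n\ge1 .
\]
Hence $r_\al^p(a)\in k^\times T_\al(x_p)$, and $x_p\in A'$. Subtract
$T_\al(x_p)E_\al^p\in A$ from $a$ and repeat.

\emph{Step 2: $A'$ is differential.}
Let $x\in A'$ be a weight vector and $\gamma\in\Pi$. By Lemma \ref{lem:ann} we
have $r_\gamma(x)\in U^+[s_\al w_0]$. If $\gamma=\al$, then
$r_\gamma(x)\in A'$ by \eqref{eq:ore}. If $\gamma\ne\al$, then
$F_\gamma\in U^-[s_\al w_0]$ by \eqref{eq:descent}, and
$T_\al(F_\gamma)\in U^-$. Let $y\in U^-[s_\al w_0]$ satisfy $\pair{y}{A'}=0$.
By Step 1 and \eqref{eq:inv}, the element $T_\al(y)$ lies in the right ideal
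$A^\circ$. Therefore
\[
 \pair{F_\gamma}{E_\gamma}\pair{y}{r_\gamma(x)}=\pair{yF_\gamma}{x}
 =\pair{T_\al(y)T_\al(F_\gamma)}{T_\al(x)}=0 .
\]
Since $U^-[s_\al w_0]$ is the graded dual of $U^+[s_\al w_0]$, this shows
$r_\gamma(x)\in A'$.

\emph{Step 3: Induction.}
Choose $v\in W$ with $A\subseteq U^+[v]$, for instance $v=w_0$, and use
induction on $\ell(v)$. As $E_\al\in U^+[v]$, we have $\ell(s_\al v)<\ell(v)$,
and $A'\subseteq U^+[s_\al v]$ by \eqref{eq:split}. By Step 2 and induction,
$A'=U^+[w']$ for a unique $w'$. Since $E_\al\notin U^+[s_\al w_0]$, we have
$\ell(s_\al w')>\ell(w')$. Step 1 and \eqref{eq:split} give
$A=U^+[s_\al w']$. Finally, $A=U^+[w]$ implies $A'=U^+[s_\al w]$ by
\eqref{eq:descent} and \eqref{eq:split}, so $w=s_\al w'$.
\end{proof}

\subsection{Leading terms}\label{sec:lead}

The Hopf subalgebras of $U^0$ are the group algebras
$T_L=\bigoplus_{\lambda\in L}kK_\lambda$ of the subgroups $L\subseteq Q$. Let
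$\rcs$ be the set of right coideal subalgebras $C\subseteq\B$ such that
$C\cap U^0=T_L$ for some subgroup $L=L(C)$.

For a right coideal $C\subseteq\B$ put $C_\beta=C\cap U^+K_\beta$. If
$c=\sum_\beta c_\beta$ with $c_\beta\in U^+K_\beta$, then the component of
$\Delta(c)$ in $\B\ot kK_\beta$ is $c_\beta\ot K_\beta$. Hence
$C=\bigoplus_\beta C_\beta$.

We also need a second decomposition,
\begin{equation}\label{eq:R}
 \B=\bigoplus_{\lambda\in Q}RK_\lambda,\qquad
 U^+_\gamma K_{-\beta}\subseteq RK_{\gamma-\beta}.
\end{equation}
It is an algebra grading, and its summands are right coideals. Thus the
projection $\varphi:\B\to R$ is a map of right $\B$-comodules, and it is
multiplicative on the subalgebra
$P=R\oplus\bigoplus_{\hght\lambda<0}RK_\lambda$. For $C\in\rcs$ define the right
coideal subalgebra
\[
 I(C)=C\cap R\,T_{L(C)^\perp},
\]
and let $\varphi_C$ be the restriction of $\varphi$ to $I(C)$. These objects
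agree with those of the same name in \cite{HK}.

\begin{lem}\label{lem:lead}
Let $C\in\rcs$. Then $C=I(C)T_{L(C)}$, and $\varphi_C$ is an injective
homomorphism of right $\B$-comodule algebras.
\end{lem}

\begin{proof}
Put $L=L(C)$. Each $C_{-\beta}$ is stable under conjugation by the $K_\lambda$
with $\lambda\in L$, and so it is spanned by joint eigenvectors. As $q$ is not a
root of unity, these are the nonzero elements
\[
 c=\sum_\gamma x_\gamma K_{-\beta}\in C,\qquad x_\gamma\in U^+_\gamma,
\]
in which $\gamma$ runs through a single coset of $L^\perp$. Let $\mu$ be any
weight of maximal height with $x_\mu\ne0$. By \eqref{eq:cop} the component of
$\Delta(c)$ in $\B\ot U^+_\mu K_{-\beta}$ is
$K_{\mu-\beta}\ot x_\mu K_{-\beta}$. Hence $\mu-\beta\in L$. It follows that
$cK_{\beta-\mu}=\sum_\gamma x_\gamma K_{-\mu}$ lies in $I(C)$, which proves
$C=I(C)T_L$.

A nonzero $c\in I(C)_{-\beta}$ is of the above form, with coset
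$\beta+L^\perp$. In this case $\mu-\beta\in L\cap L^\perp=0$. Hence $c\in P$ and
$\varphi(c)=x_\beta K_{-\beta}\ne0$. So $\varphi_C$ is multiplicative, and it is
injective because $\varphi$ preserves each $U^+K_{-\beta}$.
\end{proof}

\subsection{Classification of right coideal subalgebras}\label{sec:coid}

Let $\Char(U^+[w])$ be the set of characters, that is, of unital algebra maps
$\phi:U^+[w]\to k$. The \emph{support} of $\phi$ is
$\supp\phi=\{\mu\in Q_+\mid\phi(U^+[w]_\mu)\ne0\}$. By Lemmas \ref{lem:diff} and
\ref{lem:ann}, $\psi(U^+[w])$ is a right coideal subalgebra. We may therefore
define
\[
 \iota_\phi=(\phi\psi^{-1}\ot\id)\Delta:\ \psi(U^+[w])\to\B,\qquad
 D(w,\phi)=\iota_\phi\psi(U^+[w]).
\]
The following result is \cite[Theorem 2.15]{HK}.

\begin{thm}\label{thm:coid}
(1) For $C\in\rcs$ there is a unique $w_C\in W$ with
$\varphi_C(I(C))=\psi(U^+[w_C])$. The algebra isomorphism
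$\varphi_C^{-1}\psi:U^+[w_C]\to I(C)$ maps $U^+[w_C]_\beta$ onto
$I(C)_{-\beta}$ for all $\beta$. The map $\phi_C=\vep\varphi_C^{-1}\psi$ is a
character of $U^+[w_C]$, and $L(C)\subseteq(\supp\phi_C)^\perp$.

(2) Let $w\in W$, let $\phi\in\Char(U^+[w])$, and let $L$ be a subgroup of
$(\supp\phi)^\perp$. Then $D(w,\phi)$ is a right coideal subalgebra which meets
$U^0$ in $k$ and is stable under the adjoint action of $T_L$. Moreover,
$C(w,\phi,L):=D(w,\phi)T_L$ belongs to $\rcs$.

(3) The maps $C\mapsto(w_C,\phi_C,L(C))$ and $(w,\phi,L)\mapsto C(w,\phi,L)$ are
mutually inverse bijections between $\rcs$ and the set of triples in (2).
\end{thm}

\begin{proof}
(1) We have $\varphi(I(C)_{-\beta})\subseteq\psi(U^+_\beta)$. By Lemmas
\ref{lem:lead} and \ref{lem:diff} it follows that $\varphi_C(I(C))=\psi(A)$ for
a differential subalgebra $A$. Proposition \ref{prop:HS} now gives everything
but the last inclusion. If $\beta\in\supp\phi_C$, then $\vep$ does not vanish on
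$I(C)_{-\beta}$. So some element of $I(C)\subseteq R\,T_{L(C)^\perp}$ has a
nonzero component in $kK_{-\beta}$, whence $\beta\in L(C)^\perp$.

(2) Write $D=D(w,\phi)$ and $C=DT_L$. By coassociativity $\iota_\phi$ is a
homomorphism of right comodule algebras, so $D$ is a right coideal subalgebra.
For $x\in U^+[w]_\mu$, Equation \eqref{eq:cop} gives
\begin{equation}\label{eq:shift}
 \iota_\phi\psi(x)\in\psi(x)+\sum_{0\ne\delta\in\supp\phi}
 U^+_{\mu-\delta}K_{-\mu}.
\end{equation}
This shows that $\varphi\iota_\phi=\id$ and $D\cap U^0=k$. Since
$\supp\phi\subseteq L^\perp$, it also shows that $D\subseteq R\,T_{L^\perp}$,
and that conjugation by $K_\lambda$, $\lambda\in L$, multiplies
$\iota_\phi\psi(x)$ by $q^{(\lambda,\mu)}$. Hence $C$ is a right coideal
subalgebra. In the grading \eqref{eq:R}, the degrees occurring in $DK_\lambda$
lie in $\lambda+L^\perp$. These cosets are disjoint for distinct
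$\lambda\in L$, and $U^0$ is homogeneous for \eqref{eq:R}. Therefore
\begin{equation}\label{eq:recover}
 C\cap U^0=\bigoplus_{\lambda\in L}(D\cap U^0)K_\lambda=T_L,\qquad
 C\cap R\,T_{L^\perp}=D .
\end{equation}

(3) For $C=C(w,\phi,L)$, Equation \eqref{eq:recover} says that $L(C)=L$ and
$I(C)=D(w,\phi)$. From $\varphi\iota_\phi=\id$ we get $w_C=w$ and
$\varphi_C^{-1}=\iota_\phi$, and so $\phi_C=\vep\iota_\phi\psi=\phi$.
Conversely, let $C\in\rcs$. As $\varphi_C^{-1}$ is a comodule map,
\[
 \varphi_C^{-1}=(\vep\ot\id)\Delta\varphi_C^{-1}
 =(\vep\varphi_C^{-1}\ot\id)\Delta=\iota_{\phi_C}.
\]
Thus $I(C)=D(w_C,\phi_C)$, and $C=C(w_C,\phi_C,L(C))$ by Lemma \ref{lem:lead}.
\end{proof}

\section{Characters}\label{sec:char}

It remains to list the characters which occur in Theorem \ref{thm:coid}. In this
section $w=s_{\al_1}\cdots s_{\al_t}$ is a reduced expression, with roots
$\beta_j$ and root vectors $E_{\beta_j}$. We write
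$A_j=U^+[s_{\al_1}\cdots s_{\al_j}]$ for the subalgebra generated by
$E_{\beta_1},\dots,E_{\beta_j}$.

\subsection{Orthogonal sets and subwords}\label{sec:sub}

Call $\Theta\subseteq\Phi^+_w$ \emph{orthogonal} if its elements are pairwise
orthogonal. Then $s_\Theta=\prod_{\beta\in\Theta}s_\beta$ acts as $-1$ on the
span of $\Theta$ and as $1$ on $\Theta^\perp$. Following \cite{HK}, put
$w_\Theta=s_\Theta w$ and
\begin{align*}
 T^w&=\{\Theta\subseteq\Phi^+_w\text{ orthogonal}\mid
   \ell(w_\Theta)=\ell(w)-|\Theta|\},\\
 W^w&=\{w_\Theta\mid\Theta\in T^w\}.
\end{align*}
Apply the reflections $s_{\beta_j}$, $\beta_j\in\Theta$, to $w$ in the order of
decreasing $j$. Each of them deletes the letter $s_{\al_j}$. Hence $w_\Theta$ is
the product of the letters $s_{\al_j}$ with $\beta_j\notin\Theta$. We call this
expression the \emph{remaining word}. An orthogonal set belongs to $T^w$ if and
only if its remaining word is reduced. In this case $w_\Theta\le w$ in the
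Bruhat order. Moreover, the same deletion rule for the initial segments of $w$
shows that the roots attached to the remaining word are
\begin{equation}\label{eq:roots}
 \Phi^+_{w_\Theta}=\{s_{\Theta_j}\beta_j\mid\beta_j\notin\Theta\},
 \qquad\text{where }\Theta_j=\Theta\cap\{\beta_1,\dots,\beta_{j-1}\}.
\end{equation}

For inductive arguments with $t\ge1$ we use the notation
\begin{equation}\label{eq:prime}
 w'=s_{\al_2}\cdots s_{\al_t},\qquad
 \Theta'=s_{\al_1}(\Theta\setminus\{\al_1\})\subseteq\Phi^+_{w'} .
\end{equation}
The remaining word of $\Theta$ is that of $\Theta'$, preceded by $s_{\al_1}$ if
$\al_1\notin\Theta$. In particular, $\Theta\in T^w$ implies $\Theta'\in T^{w'}$.

\begin{lem}\label{lem:kappa}
The map $\varkappa^w:T^w\to W^w$, $\Theta\mapsto w_\Theta$, is bijective.
\end{lem}

\begin{proof}
Let $t\ge1$ and $\Theta\in T^w$. If $\al_1\in\Theta$, then
$w_\Theta^{-1}\al_1=-w^{-1}\al_1>0$. Otherwise $w_\Theta^{-1}\al_1<0$ by
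\eqref{eq:roots}. Thus $w_\Theta$ determines whether $\al_1\in\Theta$, and hence
it determines $w'_{\Theta'}$. By induction on $t$ it determines $\Theta'$, and
so $\Theta$.
\end{proof}

\subsection{Characters and skew derivations}

We first record two consequences of Section \ref{sec:diff}. Let $\al\in\Pi$. By
Lemma \ref{lem:ann} the element $r_\al(E_{\beta_j})$ lies in $A_j$. Its weight
is $\beta_j-\al$, so its PBW expansion cannot involve $E_{\beta_j}$. Thus
\begin{equation}\label{eq:lower}
 r_\al(E_{\beta_j})\in A_{j-1}.
\end{equation}
Now let $i<j$, and take $\al=\al_i$ and
$x=T_{\al_{i+1}}\cdots T_{\al_{j-1}}(E_{\al_j})$ in \eqref{eq:ore}. Here
$r_\al(x)\in U^+[s_{\al_{i+1}}\cdots s_{\al_{j-1}}]$, by \eqref{eq:lower} for
the word $s_{\al_{i+1}}\cdots s_{\al_j}$. Applying
$T_{\al_1}\cdots T_{\al_{i-1}}$ we obtain a weak form of the
Levendorski\u{\i}--Soibelman relations \cite{LS},
\begin{equation}\label{eq:LS}
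 E_{\beta_i}E_{\beta_j}-q^{(\beta_i,\beta_j)}E_{\beta_j}E_{\beta_i}\in A_{j-1}.
\end{equation}

For $\phi\in\Char(U^+[w])$ put
$\Phi^+_w(\phi)=\{\beta\in\Phi^+_w\mid\phi(E_\beta)\ne0\}$. Evaluation on the
PBW basis shows that
\begin{equation}\label{eq:supp}
 \supp\phi=\N_0\,\Phi^+_w(\phi).
\end{equation}
Since $U^+[w]$ is differential, $\phi r_\al$ is a linear functional on $U^+[w]$.
The next two lemmas decide when it vanishes.

\begin{lem}\label{lem:nonzero}
Let $\phi\in\Char(U^+[w])$ be such that $\Theta=\Phi^+_w(\phi)$ lies in $T^w$,
and let $\al\in\Pi\setminus\Phi^+_w$. If $\phi r_\al\ne0$, then
$\al\in\Phi^+_{w_\Theta}$, and there is an index $j$ with $\phi(E_{\beta_j})=0$
and $\phi r_\al(E_{\beta_j})\ne0$.
\end{lem}

\begin{proof}
Put $d=\phi r_\al$. By \eqref{eq:leibniz},
\[
 d(xx')=\phi(x)d(x')+q^{(\al,\mu')}d(x)\phi(x')
 \qquad\text{for }x\in U^+[w],\ x'\in U^+[w]_{\mu'} .
\]
Hence there is a smallest $j$ with $d(E_{\beta_j})\ne0$, and $d$ vanishes on
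$A_{j-1}$. By \eqref{eq:lower}, $\phi$ is nonzero on an element of $A_{j-1}$ of
weight $\beta_j-\al$. Therefore $\beta_j-\al\in\N_0\Theta_j$. On the other hand,
for $\beta_i\in\Theta_j$ we apply $d$ to \eqref{eq:LS} and find
\[
 \big(1-q^{(\beta_i,\beta_j+\al)}\big)\,\phi(E_{\beta_i})\,d(E_{\beta_j})=0 .
\]
Therefore $\beta_j+\al\in\Theta_j^\perp$. So $s_{\Theta_j}$ negates
$\beta_j-\al$ and fixes $\beta_j+\al$, which gives
\[
 s_{\Theta_j}\beta_j=\al .
\]
If $\beta_j$ were in $\Theta$, then $s_{\Theta_j}$ would fix it, contrary to
$\al\notin\Phi^+_w$. Thus $\phi(E_{\beta_j})=0$, and $\al\in\Phi^+_{w_\Theta}$ by
\eqref{eq:roots}.
\end{proof}

\begin{lem}\label{lem:zero}
Let $\phi\in\Char(U^+[w])$ be such that $\Theta=\Phi^+_w(\phi)$ is orthogonal,
and let $\al\in\Pi$. If $\phi r_\al=0$, then $\al\notin\Phi^+_{w_\Theta}$.
\end{lem}

\begin{proof}
Let $V$ be as in Section \ref{sec:facts}(e), with a regular dominant highest
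weight $\lambda$. Define $\bn\in\N_0^t$ by
$n_j=-2(w\lambda,\beta_j)/(\beta_j,\beta_j)$ if $\beta_j\in\Theta$ and $n_j=0$
otherwise. Then $\mu=\sum_jn_j\beta_j$ equals $w_\Theta\lambda-w\lambda$.

As $\Theta$ is linearly independent, $E^\bn$ is the only PBW monomial of weight
$\mu$ on which $\phi$ is nonzero. By \eqref{eq:orth}, the functional
$\pair{F^\bn}{\cdot}$ is therefore a multiple of $\phi$ on $U^+[w]_\mu$, and it
vanishes on the other weight spaces. So $\phi r_\al=0$ and \eqref{eq:adj} imply
$F^\bn F_\al\in U^+[w]^\circ$. Extend the reduced expression of $w$ to one of
$w_0$. Then \eqref{eq:ann} gives
\[
 F^\bn F_\al V\subseteq\sum_{j>t}F_{\beta_j}V .
\]
For $j>t$ we have $w^{-1}\beta_j>0$, so $w\lambda+\beta_j$ is not a weight of
$V$. Hence $F^\bn F_\al V$ does not contain the nonzero space $V_{w\lambda}$.

On the other hand, let $\nu_j=w\lambda+\sum_{i\ge j}n_i\beta_i$. By
orthogonality, $2(\nu_j,\beta_j)/(\beta_j,\beta_j)=n_j$ for $\beta_j\in\Theta$.
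Thus \eqref{eq:sl2} gives $F_{\beta_j}^{n_j}V_{\nu_j}=V_{\nu_{j+1}}$ for all
$j\le t$, and so $F^\bn V_{w_\Theta\lambda}=V_{w\lambda}$. It follows that
$V_{w_\Theta\lambda}\not\subseteq F_\al V$. By \eqref{eq:sl2} for the root $\al$
and the weight $s_\al w_\Theta\lambda$, this excludes
$(w_\Theta\lambda,\al)<0$. Since $\lambda$ is regular, $w_\Theta^{-1}\al>0$.
\end{proof}

\subsection{Classification of characters}

\begin{prop}\label{prop:char}
Let $c_1,\dots,c_t\in k$ and $\Theta=\{\beta_j\mid c_j\ne0\}$. There is a
character $\phi$ of $U^+[w]$ with $\phi(E_{\beta_j})=c_j$ for all $j$ if and
only if $\Theta\in T^w$.
\end{prop}

\begin{proof}
We use induction on $t$, the case $t=0$ being trivial. Put $\al=\al_1$ and use
the notation \eqref{eq:prime}, so that $\al\notin\Phi^+_{w'}$. By induction,
$\Theta'\in T^{w'}$ if and only if $U^+[w']$ has a character $\phi'$ with the
values $c_2,\dots,c_t$ on its root vectors. These equivalent conditions hold if
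$\Theta\in T^w$. They also hold if $\phi$ exists, with $\phi'=\phi T_\al$. So we
may assume them.

By \eqref{eq:split} and Lemma \ref{lem:ann}, the algebra $U^+[w]$ is an Ore
extension: it is generated by the algebra $T_\al(U^+[w'])$ and the element
$E_\al$, subject only to the relations \eqref{eq:ore} for $x\in U^+[w']$. Hence
$\phi$ exists if and only if
\begin{equation}\label{eq:crit}
 c_1\big(1-q^{-(\al,\mu)}\big)\phi'(x)=\kappa_\mu\,\phi'r_\al(x)
 \qquad\text{for all $\mu$ and all }x\in U^+[w']_\mu .
\end{equation}
If $\phi'r_\al\ne0$, then Lemma \ref{lem:nonzero} provides a root vector $x$ for
which the left hand side is zero and the right hand side is not. So
\eqref{eq:crit} holds if and only if both sides vanish identically. By Lemmas
\ref{lem:nonzero} and \ref{lem:zero} and by \eqref{eq:supp}, this means that
\begin{equation}\label{eq:two}
 \text{(i)}\ \ (w'_{\Theta'})^{-1}\al>0,\qquad\text{and}\qquad
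 \text{(ii)}\ \ c_1=0\ \text{ or }\ \al\in(\Theta')^\perp .
\end{equation}

Suppose that $c_1=0$. Then (ii) holds and $\Theta=s_\al\Theta'$ is orthogonal.
Condition (i) says that the remaining word of $\Theta'$ stays reduced when
$s_\al$ is put in front. This is the condition $\Theta\in T^w$.

Suppose that $c_1\ne0$. Then (ii) implies (i), because it gives
$(w'_{\Theta'})^{-1}\al=(w')^{-1}\al>0$. Condition (ii) says that
$\Theta=\{\al\}\cup s_\al\Theta'$ is orthogonal. As $\Theta$ and $\Theta'$ have
the same remaining word, this is again the condition $\Theta\in T^w$.
\end{proof}

We arrive at \cite[Theorem 3.17]{HK}.

\begin{thm}\label{thm:char}
For $y\in W^w$ put $\Theta(y)=(\varkappa^w)^{-1}(y)$. For every map
$f:\Theta(y)\to k^\times$ there is a unique character $\Psi(y,f)$ of $U^+[w]$
which sends $E_\beta$ to $f(\beta)$ for $\beta\in\Theta(y)$ and to $0$ for
$\beta\in\Phi^+_w\setminus\Theta(y)$. The map
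\[
 \Psi:\ \bigsqcup_{y\in W^w}(k^\times)^{\Theta(y)}\to\Char(U^+[w])
\]
is bijective. Its inverse sends $\phi$ to
$(w_\Theta,\ \beta\mapsto\phi(E_\beta))$, where $\Theta=\Phi^+_w(\phi)$. The
torus indexed by $y$ has dimension $\ell(w)-\ell(y)$. Its image is the set of
characters with support $\N_0\Theta(y)$, and hence does not depend on the
reduced expression of $w$.
\end{thm}

\begin{proof}
A character is determined by its values on the root vectors. The claims about
$\Psi$ and its inverse thus follow from Proposition \ref{prop:char} and Lemma
\ref{lem:kappa}. By the definition of $T^w$ we have
$|\Theta(y)|=\ell(w)-\ell(y)$. The last claim follows from \eqref{eq:supp},
because a linearly independent set $\Theta$ is determined by the monoid
$\N_0\Theta$.
\end{proof}

\begin{rema}
The existence of the characters cannot be read off from the weights in the
Levendorski\u{\i}--Soibelman relations of an arbitrary reduced expression. In
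the arXiv version of \cite{HK}, the proof of Proposition 3.9 asserts that for
$\Theta\in T^w$ no sum $\beta_m+\beta_n$ is an $\N_0$-linear combination of the
$\beta_j\in\Theta$ with $m<j<n$. This can fail. In type $B_3$, with simple roots
$e_1-e_2$, $e_2-e_3$, $e_3$, the word $s_1s_3s_2s_3s_1$ has the roots
\[
 e_1-e_2,\quad e_3,\quad e_1+e_3,\quad e_1,\quad e_2+e_3 .
\]
The set $\Theta=\{\beta_2,\beta_4\}$ is orthogonal and has the reduced remaining
word $s_1s_2s_1$, but $\beta_1+\beta_5=\beta_2+\beta_4$. The proposition itself
is correct. Indeed, for $\Theta\in T^w$ Theorem \ref{thm:char} provides a
character $\phi$ with $\Phi^+_w(\phi)=\Theta$. The rule $x\mapsto\phi(x)e^\mu$
for $x\in U^+[w]_\mu$ defines an algebra map onto the polynomial ring
$k[\N_0\Theta]$. By the PBW theorem its kernel is generated by the $E_\beta$
with $\beta\notin\Theta$.
\end{rema}

\end{document}
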